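# Preparation of Canonical Phase States of Two Resonators with Logarithmically Many Qubit Pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the canonical phase-reference state of two resonators sharing $N$ phonons can be prepared with an average of $O(\log N+\log^2(1/\epsilon))$ dispersive pulses on one Cooper-pair box, for any error $\epsilon$ down to order $1/N$. Of order $\log N$ pulses are necessary. If a single joint energy measurement is used instead, the number of squeezed components required in the input is independent of $N$.

---

A nano-mechanical or stripline resonator coupled dispersively to a qubit can have its energy measured without losing a quantum, and such measurements can be used to prepare states. Jacobs, Jordan and Irish [1] showed that measuring the total energy of two resonators through a Cooper-pair box (CPB) can produce the canonical phase-reference state [2,3]

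$$|\theta_N\rangle=\frac1{\sqrt{N+1}}\sum_{n=0}^N|n\rangle|N-n\rangle .\tag{1}$$

They numerically found inputs with two squeezed components for $N=10$ and three for $N=20$, and reported that larger $N$ calls for more. Their method is also probabilistic. A product state has squared overlap at most $1/(N+1)$ with (1), so a prescribed $N$ takes of order $N$ trials. Deterministic synthesis [4–6] adds one quantum at a time and takes at least $N$ steps. Faster methods are known for other targets. A Fock state of random number takes $O(\log N)$ qubit readouts [7,8], a prescribed Fock state takes depth $O(N^{1/4})$ [9], and a prescribed Dicke state takes $O(\log N)$ collective measurements with feedback [10]. (With a register of order $\log N$ qubits one could also reach (1) in polylogarithmically many gates, by combining the quantum Hermite transform [11] with qubit-to-oscillator transfer [12]. We use one qubit.)

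Here we establish three results. First, the inputs to the joint measurement can be built from a number of squeezed states, and with a number of pulses, that does not depend on $N$. Second, squeezing both resonators changes the size of a phase state while almost preserving its form. Feedback can therefore reach a prescribed $N$ with $O(\log N)$ pulses. Third, no protocol in this setting has a better scaling in $N$.

We use the interaction of Ref. [1], $H_{\rm int}=\hbar\mu\sigma_x\hat n$. Here $\hat n$ is $a^\dagger a$, $b^\dagger b$ or their sum, according to which resonators are coupled. A *pulse* is one interval of this interaction. Up to a rotation of the resonators it is a controlled $e^{i\phi\hat n}$, with $\phi$ arbitrary. Between pulses we may rotate, read out or reset the CPB, and displace, rotate, squeeze or reset either resonator. The *error* of an output $\rho$ is $1-\langle\theta_N|\rho|\theta_N\rangle$. The symbols $C$ and $c$ denote positive constants, independent of $N$ and of the accuracy, which may change from line to line.

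We need two known tools. The first is generalized quantum signal processing [13, Corollary 5]. Let $\mathcal P$ be a polynomial of degree $d$ with $|\mathcal P|\le1$ on the unit circle. Then $d$ controlled applications of a unitary $U$, interleaved with qubit rotations and followed by a readout, give $\mathcal P(U)$ as the Kraus operator of one outcome. (See Refs. [14,15] for signal processing with oscillators.)

The second is iterative phase estimation [7,16]. Put $M=a^\dagger a+b^\dagger b+1$ and $M_0=N+1$. For $\beta>0$ and $L=2^\ell$, a sequence of $\ell$ pulses and readouts realizes the measurement with Kraus operators

$$\Omega_y=\frac1L\sum_{k=0}^{L-1}e^{ik\beta(M-M_y)},\qquad M_y=M_0+\frac{2\pi y}{L\beta},\tag{2}$$

where $y$ is an integer with $-L/2\le y<L/2$. For $\beta=2\pi/L$ this is a projective measurement of $M$ modulo $L$.

We begin with the inputs. As noted in Ref. [1], exponentially decaying amplitudes would be ideal. These define the phase-coherent states [17,18],

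$$|g\rangle=\sqrt{1-\zeta}\sum_n\zeta^{n/2}|n\rangle,\qquad |g\rangle|g\rangle=(1-\zeta)\sum_n\sqrt{n+1}\,\zeta^{n/2}|\theta_n\rangle,\tag{3}$$

with $0<\zeta<1$. Every result of a joint energy measurement on $|g\rangle|g\rangle$ leaves an exact phase state. We now show that $|g\rangle$ is inexpensive to approximate, however large its energy.

**Theorem 1.** *Let $0<\delta\le1/2$.*

*(a) For every $\zeta$, a state within distance $\delta$ of $|g\rangle$ can be prepared from the vacuum with $O(\log^2(1/\delta))$ pulses. Success is heralded and has probability at least $c$.*

*(b) For every $N\ge1$ there is a superposition of $O(\log^2(1/\delta))$ squeezed coherent states with the following property. A joint energy measurement on two copies gives $N$ with probability at least $c/N$, and then leaves $|\theta_N\rangle$ with error at most $\delta$.*

The idea is to write $|g\rangle$ as an integral over the squeezing parameter and then discretize it, much as power laws are approximated by sums of exponentials [19]. Let $S(r)=e^{irD}$ with $iD=(a^{\dagger2}-a^2)/2$. Put $t=\tanh r$, $A_m=4^{-m}\binom{2m}{m}$ and $B_m=[(2m+1)A_m]^{-1/2}$. Then

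$$\begin{aligned}S(r)|0\rangle&=(1-t^2)^{1/4}\sum_m A_m^{1/2}t^m|2m\rangle,\\ S(r)|1\rangle&=(1-t^2)^{3/4}\sum_m B_m^{-1}t^m|2m+1\rangle.\end{aligned}\tag{4}$$

Stirling's formula shows that $A_m$ is of order $(m+1)^{-1/2}$ and $B_m$ is of order $(m+1)^{-1/4}$. Since $B_m^2=\prod_{l=1}^m l/(l+\frac12)$, Frullani's integral gives

$$\ln B_m=-\frac12\int_0^\infty(1-e^{-my})\,\frac{e^{-y}-e^{-3y/2}}{y(1-e^{-y})}\,dy .$$

This is the Lévy–Khintchine form of the Laplace transform of a nonnegative random variable [20]. The function $(2m+1)^{-1/2}$ is such a transform too, that of a gamma variable. Hence there are probability measures $\nu_0,\nu_1$ on $[0,1]$ with

$$\int\tau^m d\nu_1=B_m,\qquad\int\tau^m d\nu_0=\frac{B_m}{\sqrt{2m+1}}=\frac{1}{(2m+1)A_m^{1/2}}.\tag{5}$$

Applying $1+2t\partial_t=1+2\sinh r\cosh r\,\partial_r$ to $\cosh^{1/2}\!r\,S(r)|0\rangle$ gives

$$\sum_m(2m+1)A_m^{1/2}t^m|2m\rangle=\cosh^{5/2}\!r\,(1+2itD)S(r)|0\rangle .$$

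Set $t=\zeta\tau$. Integrate this identity against $\nu_0$, and $\cosh^{3/2}\!r\,S(r)|1\rangle$ against $\nu_1$. By (5), the results are $\sum_m\zeta^m|2m\rangle$ and $\sum_m\zeta^m|2m+1\rangle$. Define $\tanh R=\zeta$ and $s=R-r\ge0$, and let

$$|\chi_0\rangle=(1+iD)|0\rangle=|0\rangle+|2\rangle/\sqrt2,\qquad|\chi_1\rangle=|1\rangle .$$

We obtain the exact representation

$$|g\rangle=S(R)\big[F_0(D)|\chi_0\rangle+F_1(D)|\chi_1\rangle\big],\tag{6}$$

where

$$\begin{aligned}F_0(\kappa)&=\sqrt{1-\zeta}\int\cosh^{5/2}\!r\;\frac{1+2it\kappa}{1+i\kappa}\,e^{-i\kappa s}\,d\nu_0,\\ F_1(\kappa)&=\sqrt{\zeta(1-\zeta)}\int\cosh^{3/2}\!r\;e^{-i\kappa s}\,d\nu_1 .\end{aligned}$$

The essential point is that $F_0$ and $F_1$ are analytic and bounded in the strip $|{\rm Im}\,\kappa|\le1/2$, *uniformly in $\zeta$*. In this strip the fraction in $F_0$ is bounded, and $|e^{-i\kappa s}|\le e^{s/2}\le(2\cosh R/\cosh r)^{1/2}$. Also $\cosh^2r\le(1-\zeta\tau)^{-1}$ and $\cosh^2R\le(1-\zeta)^{-1}$. Expanding in powers of $\zeta\tau$ and using (5), we find for $k=0,1$ that

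$$\begin{aligned}|F_k|&\le C(1-\zeta)^{1/4}\int(1-\zeta\tau)^{-1+k/2}d\nu_k\\&\le C(1-\zeta)^{1/4}\sum_m\frac{\zeta^m}{(m+1)^{3/4}}\le C.\end{aligned}$$

To discretize, take an integer $\Lambda\ge1$ and define

$$W(\kappa)=\int_{-2\Lambda}^{2\Lambda}\frac{e^{-(\kappa-u)^2/2\Lambda}}{\sqrt{2\pi\Lambda}}\,du,\qquad H_k(\kappa)=\sum_{l\in\mathbb Z}(F_kW)(\kappa+4\Lambda l).$$

On the real axis the translates of $W$ sum to one, and $1-W\le e^{-\Lambda/2}$ on $[-\Lambda,\Lambda]$. In the strip $|W(\kappa)|\le e^{1/8}W({\rm Re}\,\kappa)$. Thus $H_k$ is periodic, is analytic and bounded by $C$ in the strip, and is within $Ce^{-\Lambda/2}$ of $F_k$ on $[-\Lambda,\Lambda]$.

With $h=\pi/(2\Lambda)$, shifting the contour shows that the Fourier coefficients of $H_k$ obey $|f_{kj}|\le Ce^{-|j|h/2}$. The truncated series

$$T_k(\kappa)=\sum_{|j|\le\Lambda^2}f_{kj}e^{ijh\kappa}$$

therefore differs from $H_k$ by at most $C\Lambda e^{-\pi\Lambda/4}\le Ce^{-\Lambda/2}$ on the real axis.

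The characteristic function $\langle k|e^{irD}|k\rangle=(\cosh r)^{-k-1/2}$ is analytic for $|{\rm Im}\,r|<\pi/2$, so $\langle\chi_k|e^{|D|}|\chi_k\rangle$ is finite. The part of $|\chi_k\rangle$ with $|D|>\Lambda$ thus has norm at most $Ce^{-\Lambda/2}$. Replacing $F_k$ by $T_k$ in (6) gives

$$|\tilde g\rangle=\sum_{|j|\le\Lambda^2}S(R+jh)\big(f_{0j}|\chi_0\rangle+f_{1j}|\chi_1\rangle\big),\qquad\|\tilde g-g\|\le Ce^{-\Lambda/2}.\tag{7}$$

For part (a), start with the coherent state of unit amplitude. It is proportional to $|\chi_0\rangle+|\chi_1\rangle$ plus terms with $n\ge3$. Take $U=e^{2\pi ia^\dagger a/(\Lambda+3)}$ and

$$\mathcal P(z)=\frac{1}{3(\Lambda+3)}\sum_{k=0}^2\sum_{l=0}^{\Lambda+2}\big(ze^{-2\pi ik/(\Lambda+3)}\big)^l .$$

Then $|\mathcal P|\le1$ on the circle. The operator $\mathcal P(U)$ equals $1/3$ when $n\equiv0,1,2$ modulo $\Lambda+3$, and zero otherwise. It leaves a fixed multiple of $|\chi_0\rangle+|\chi_1\rangle$, up to a remainder of norm $O(e^{-\Lambda/2})$.

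Next use signal processing with $U=S(h)$. Conjugation by $i^{a^\dagger a}$ reverses a squeeze, so a controlled $S(h)$ is obtained from two pulses and two applications of $S(h/2)$. Squeezing preserves parity. A pulse with $\phi=\pi$ applies a Pauli operator to the CPB when the parity is odd, so two such pulses give any parity-dependent $SU(2)$ rotation [21]. We can therefore run separate sequences for $T_0/C$ and $T_1/C$ on the two parity sectors at once, absorbing their phases into the last rotation. A final squeeze $S(R-\Lambda^2h)$ completes (7). This takes $O(\Lambda^2)$ pulses, and the heralded vector is a fixed multiple of $|g\rangle+O(e^{-\Lambda/2})$. Choosing $\Lambda=O(\log(1/\delta))$ proves (a).

For part (b), take $\zeta=N/(N+2)$, and let $g_n=\langle n|g\rangle$ and $e_n=\langle n|\tilde g-g\rangle$. We have $g_n\le CN^{-1/2}$. By (3), the $N$-phonon part of $|g\rangle|g\rangle$ has norm at least $cN^{-1/2}$.

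Equation (4), its $r$-derivative, and the bound $(1-t^2)^\gamma|t|^m\le C_\gamma m^{-\gamma}$ show that $|\langle n|S(r)|\chi_k\rangle|\le Cn^{-1/2}$ for all $r$ and all $n\ge1$. Since $\sum_j|f_{kj}|\le C\Lambda$, it follows that $|e_n|\le C\Lambda N^{-1/2}$ for $n\ge N/2$. The $N$-phonon amplitudes of $|\tilde g\rangle|\tilde g\rangle$ deviate from the ideal ones by

$$e_ng_{N-n}+g_ne_{N-n}+e_ne_{N-n}.$$

One of the two indices is always at least $N/2$, so this deviation has norm at most $C\Lambda e^{-\Lambda/2}N^{-1/2}$. The relative deviation is $C\Lambda e^{-\Lambda/2}$, whatever the value of $N$.

Finally, any combination of $|0\rangle,|1\rangle,|2\rangle$ is a limit of combinations of three coherent states with amplitudes $0,\pm\eta$, as $\eta\to0$. So $3(2\Lambda^2+1)$ squeezed coherent states suffice, which proves (b). Unlike the components in Ref. [1], ours have different amounts of squeezing.

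The probability in (b) is optimal up to a constant for product inputs, but it is still small. We now remove this cost by feedback.

**Theorem 2.** *There is a constant $C_0$ such that, whenever $C_0/N\le\epsilon\le1/2$, the state $|\theta_N\rangle$ can be prepared from the vacuum with error at most $\epsilon$. The protocol terminates with probability one and uses an average of $O(\log N+\log^2(1/\epsilon))$ pulses.*

Alternating a number measurement with a corrective drive is familiar for Fock and Dicke states [10,22]. Here the correction must also preserve the $N+1$ equal amplitudes in (1). A suitable correction is to squeeze both resonators equally:

$$S_2(r)=S(r)\otimes S(r)=e^{rG},\qquad G=\Gamma^\dagger-\Gamma,\qquad\Gamma=(a^2+b^2)/2 .$$

To see why, write $v_k=\sqrt{k(k-1)}$, which differs from $k-\frac12$ by at most $1/(k+1)$. The amplitudes of $\Gamma^\dagger|\theta_n\rangle$ are $(v_k+v_{n+2-k})/(2\sqrt{n+1})$, and those of $\Gamma|\theta_n\rangle$ are $(v_{k+2}+v_{n-k})/(2\sqrt{n+1})$. Both numerators equal $n+1$, up to corrections whose squares have a bounded sum over $k$. Hence

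$$\begin{aligned}\Gamma^\dagger|\theta_n\rangle&=\tfrac12\sqrt{(n+1)(n+3)}\,|\theta_{n+2}\rangle+O\big((n+1)^{-1/2}\big),\\ \Gamma|\theta_n\rangle&=\tfrac12\sqrt{(n+1)(n-1)}\,|\theta_{n-2}\rangle+O\big((n+1)^{-1/2}\big).\end{aligned}\tag{8}$$

The second line is for $n\ge2$, and $\Gamma$ annihilates $|\theta_0\rangle$ and $|\theta_1\rangle$.

Let $\Pi$ project onto the span of all the $|\theta_n\rangle$. Within each line of (8), the remainders for different $n$ are orthogonal. Therefore $\|(1-\Pi)G\Pi\Psi\|\le C\|M^{-1/2}\Psi\|$.

Introduce $X=x_a^2+x_b^2$ and $P=p_a^2+p_b^2$, so that $M=(X+P)/2$. Squeezing multiplies $X$ by $e^{2r}$ and $P$ by $e^{-2r}$. Since inversion reverses operator order,

$$S_2^\dagger(r)M^{\pm1}S_2(r)\le e^{2|r|}M^{\pm1}.\tag{9}$$

Now differentiate $\|(1-\Pi)S_2(r)\Psi\|^2$ with respect to $r$. The anti-Hermitian block $(1-\Pi)G(1-\Pi)$ does not contribute, and integrating gives

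$$\|(1-\Pi)S_2(r)\Psi\|\le\|(1-\Pi)\Psi\|+C|r|e^{|r|}\|M^{-1/2}\Psi\| .\tag{10}$$

(All states to which we apply such derivatives have finite moments of $M$ of every order.) Thus squeezing causes little leakage out of the phase states when the energy is large. Measurements of $M$ cause none.

To define the protocol, put

$$\zeta=\frac N{N+2},\qquad w_1=N^{3/2},\qquad w_{i+1}=w_i^{1/2},\qquad\alpha_i=w_i^{-1/3}.$$

Let $w_*\ge64$ be a constant to be fixed below, and let $I$ be the integer with $w_*<w_{I+1}\le w_*^2$. We may assume that $N$ is large, since $N\ge2C_0$. One attempt has three steps, and an aborted attempt is restarted from the vacuum.

1. Prepare $|g\rangle|g\rangle$ and measure the parity of $M$ with one pulse. Abort unless it is the parity of $M_0$.
2. For $i=1,\dots,I$, make the measurement (2) with $\beta=\pi/(2w_i)$ and $\alpha_i\le L\beta<2\alpha_i$. Abort if $|M_y-M_0|>M_0/2$. Otherwise apply $S_2(r)$ with $e^{2r}=M_0/M_y$.
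3. Measure the total phonon number. Abort unless it is $N-2d$ with $|2d|\le w_*^2$. Apply $S_2(|d|/N)$, measure again, and accept if the result is $N$.

We first assume that the inputs and the measurements of step 3 are exact. We treat the measurement records as orthogonal labels, so that all surviving branches form one vector $\Psi$ of norm at most one. Expectation values are sums over these branches.

In stage $i$ of step 2 we have $|M_y-M_0|\le2w_i$. Only the first stage can therefore abort, and $|r|\le\min(\frac12,2w_i/N)$. These bounds, together with the squeeze in step 3, sum to at most one. Initially $\langle M\rangle=N+1$, $\langle M^{-1}\rangle=1-\zeta$ and $\Pi\Psi=\Psi$. Equations (9) and (10) then give, throughout the attempt,

$$\langle M\rangle\le CN,\qquad\|(1-\Pi)\Psi\|^2\le C/N.\tag{11}$$

The only state in the range of $\Pi$ with $N$ phonons is $|\theta_N\rangle$. It remains to show that an attempt is accepted with probability bounded below by a constant.

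Squeezing simply rescales $M$ when $P$ is small, so we first bound $P$. Write $\|\Psi\|_P=\|P^{1/2}\Psi\|$, and similarly for $X$. In $|g\rangle$ we have $\langle a^2\rangle\ge\langle a^\dagger a\rangle$, so $\langle p_a^2\rangle\le1/2$ and initially $\|\Psi\|_P\le1$. The parity measurement commutes with $P$. A rotation mixes the quadratures linearly, which gives

$$\|e^{i\phi M}\Psi\|_P\le\|\Psi\|_P+|\phi|\,\|\Psi\|_X.\tag{12}$$

Averaged over $y$, the measurement (2) is a uniform mixture of the rotations $e^{ik\beta M}$, whose angles are below $2\alpha_i$. Moreover $\|\Psi\|_X\le C\sqrt N$ by (11), while $\alpha_1=N^{-1/2}$ and $\alpha_{i+1}\ge2\alpha_i$. All the squeezes together contribute a factor of at most $e$. Just after the measurement in stage $i$, therefore,

$$\|\Psi\|_P\le C\sqrt N\,\alpha_i.\tag{13}$$

Let $u_i$ be the weight with $|M-M_0|>w_i$ in the state entering stage $i$, and let $u_{I+1}$ refer to the end of step 2. We claim that

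$$u_{i+1}\le C\big(u_i+w_i^{-1/6}\big),\tag{14}$$

with $C$ independent of $w_*$.

For a self-adjoint $Z$, the mean of $\|(e^{i\phi Z}-1)\Psi\|^2$ over $|\phi|\le2/w$ is $\langle2-2\,{\rm sinc}(2Z/w)\rangle$. This is at least the weight with $|Z|>w$. We apply this with $w=w_{i+1}$, so that $|\phi|\le\phi_i\equiv2w_i^{-1/2}\le\alpha_i$. Let $\Phi_y$ be the branch with result $y$, before the squeeze. On this branch

$$S_2^\dagger(M-M_0)S_2=Z_y-P\sinh2r\equiv Z_y',\qquad Z_y=e^{2r}(M-M_y).$$

It is thus enough to bound $\sum_y\|(e^{i\phi Z'_y}-1)\Phi_y\|^2$. We do this by first bounding the same sum for $Z_y$.

For an eigenvalue with $|M-M_0|\le w_i$ we have $\beta|M-M_y|\le3\pi/2$. Summing the geometric series in (2) then gives

$$|\Omega_y|\le\min\Big(1,\frac{C}{\alpha_i|M-M_y|}\Big).\tag{15}$$

The values $M_y$ are at least $\pi/\alpha_i$ apart, and $e^{2r}\le2$. Splitting the sum at $|M-M_y|=1/\phi_i$, we find

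$$\sum_y|\Omega_y|^2\min\big(4,4\phi_i^2(M-M_y)^2\big)\le C\phi_i/\alpha_i .$$

The other eigenvalues contribute at most $4u_i$. Hence

$$\sum_y\|(e^{i\phi Z_y}-1)\Phi_y\|^2\le4u_i+Cw_i^{-1/6}.\tag{16}$$

To compare $Z_y'$ with $Z_y$, differentiate the inner product of $e^{isZ'_y}\Phi_y$ and $e^{isZ_y}\Phi_y$ with respect to $s$. The Cauchy–Schwarz inequality gives

$$\|(e^{i\phi Z'_y}-e^{i\phi Z_y})\Phi_y\|^2\le2|\sinh2r|\int_{-\phi_i}^{\phi_i}\|e^{isZ'_y}\Phi_y\|_P\,\|e^{isZ_y}\Phi_y\|_P\,ds .$$

Up to a phase, each exponential is a rotation or a rotation conjugated by $S_2(r)$. By (12), both norms are at most $C(\|\Phi_y\|_P+\phi_i\|\Phi_y\|_X)$. Summing over $y$ and using (13) bounds the total by

$$C\,(w_i/N)\,\phi_i\,N\alpha_i^2\le Cw_i^{-1/6}.$$

Together with (16), this proves (14).

Markov's inequality gives $u_1\le CN/w_1\le Cw_1^{-1/6}$. Since $w_{I+1-k}>w_*^{2^k}$, iterating (14) yields

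$$u_{I+1}\le C\sum_{k\ge1}C^k\,w_*^{-2^k/6}.$$

This tends to zero as $w_*$ grows, uniformly in $N$.

By (3), each value of $M$ within $M_0/4$ of $M_0$ has initial probability at least $c/N$, and about half of these values have the right parity. By (15), the first stage aborts on such a value with probability $O(N^{-1/2})$. So step 2 is survived with probability at least some $c_1>0$ that does not depend on $w_*$. We fix $w_*$ so that $u_{I+1}\le c_1/2$. The first measurement of step 3 is then passed with probability at least $c_1/2$.

For the last squeeze, (8) shows that at any fixed distance from $n=N$ the operator $G/N$ tends to $(E^\dagger-E)/2$, where $E^\dagger|\theta_n\rangle=|\theta_{n+2}\rangle$. The generating function of the Bessel functions then gives, for fixed $d$,

$$\lim_{N\to\infty}\big|\langle\theta_N|S_2(|d|/N)|\theta_{N-2d}\rangle\big|=J_{|d|}(|d|)>0 .$$

The limit may be taken term by term in the exponential series. Indeed $\|G\Psi\|\le2(n+2)\|\Psi\|$ on states with at most $n$ phonons, so the $k$th term is bounded by $\prod_{j=1}^k4|d|(1/j+1/N)$. The Bessel value is positive because the first positive zero of $J_m$ exceeds $m$.

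Only finitely many $d$ occur, and by (11) the part outside the range of $\Pi$ changes the accepted vector by $O(N^{-1/2})$. An attempt is therefore accepted with probability at least some $c_2>0$.

Now restore the actual operations. In step 3 we measure $M$ modulo a power of two between $N^2$ and $2N^2$. By (11) and Markov's inequality, this changes the state by $O(N^{-1/2})$ in norm. The inputs come from Theorem 1(a), repeated separately for each resonator until it succeeds. This changes the state by at most $2\delta$. The acceptance probability stays above $c_2/2$ for small $\delta$, and the error of the accepted state is at most $C(1/N+\delta^2)$. We choose $\delta=c\sqrt\epsilon$ and $C_0$ large enough.

Step 2 uses $\sum_iO(\log w_i)=O(\log N)$ pulses, and step 3 uses $O(\log N)$ more. The mean number of attempts is at most $2/c_2$. This proves Theorem 2.

The operations between pulses hide no larger cost. The strongest squeeze has $r=\frac12\ln(N+1)+O(\log(1/\epsilon))$. If every squeeze is cut into steps with $|r|\le1$, the mean number of operations of all kinds is still $O(\log N+\log^2(1/\epsilon))$. The pulse angles after the inputs are prepared sum to $O(1)$ per attempt. The mean time spent in the dispersive interaction is thus $O(\log^2(1/\epsilon))/\mu$.

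We turn now to the question of whether fewer pulses could suffice.

**Theorem 3.** *Any protocol that starts from the vacuum, and leaves exactly $N$ phonons in total with probability at least $1/2$, uses an average of at least $\frac1{20}\log_2N-C$ pulses. This holds even if all two-mode Gaussian unitaries are free.*

The argument resembles lower bounds based on stabilizer fidelity [23], with Gaussian states in the place of stabilizer states. We first show that a two-mode Gaussian state has $N$ phonons with probability at most $CN^{-1/5}$.

It suffices to treat pure states. A number-conserving unitary turns any such state into a product of one-mode Gaussian states [24]. One of the two modes must then hold $n\ge N/2$ phonons. So it is enough to bound the probability $p(n)$ for one mode, with squeezing $r\ge0$ and mean amplitude $\gamma$.

The overlap formula for Gaussian states gives

$$|\langle e^{i\phi a^\dagger a}\rangle|\le(1+\sinh^22r\,\sin^2\phi)^{-1/4}\exp\big[-2|\gamma|^2e^{-2r}\sin^2(\phi/2)\big].$$

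The probability $p(n)$ is a Fourier coefficient of $\langle e^{i\phi a^\dagger a}\rangle$. Averaging over $\phi$ therefore yields $p(n)\le C\min(e^{-r},e^r/|\gamma|)$. This is at most $Cn^{-1/5}$ unless $e^r<n^{1/5}$ and $|\gamma|<n^{2/5}$. In that case Markov's inequality gives $p(n)\le(|\gamma|^2+e^{2r})/n\le2n^{-1/5}$.

Now modify the protocol by measuring $\sigma_x$ before every pulse and ignoring the result. Conditioned on all results, the resonators then remain in a Gaussian state. Since

$$\rho\le\rho+\sigma_x\rho\,\sigma_x,$$

and the right side is twice the measured state, each inserted measurement lowers the probability of any later event by at most a factor of two. The original protocol thus ends with $N$ phonons, having used at most $Q$ pulses, with probability at most $2^QCN^{-1/5}$. Take $Q$ to be four times the mean number of pulses. By Markov's inequality this probability is at least $1/4$, and Theorem 3 follows. Theorem 2 is therefore optimal up to a constant factor at fixed error, and indeed for all $e^{-\sqrt{\log N}}\le\epsilon\le1/2$.

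The same cost applies to many other states with $N$ shared phonons. A pulse on one resonator preserves the total number. So $d$ further pulses can multiply the amplitudes in (1) by $\mathcal P(e^{i\phi n})$, with success probability equal to the mean of $|\mathcal P|^2$ over $n$. One pulse gives the amplitudes $\sin[\pi(n+1)/(N+2)]$ of the optimal interferometric state of Berry and Wiseman [25], with probability about $1/2$. More generally, fix an error $\epsilon\le1/2$ and a nonzero continuous function $q$ on $[0,1]$. The Weierstrass theorem approximates $q(n/N)$ by a trigonometric polynomial in $\pi n/N$ whose degree does not depend on $N$. The state proportional to $\sum_nq(n/N)|n\rangle|N-n\rangle$ therefore takes $\Theta(\log N)$ pulses.

We close with the limits of these results. The constants have not been optimized, and we do not claim to improve on the numerical inputs of Ref. [1] at $N=10$ or $20$. We have assumed ideal controls, no decoherence, and a detuning large enough for the dispersive interaction to hold over the occupied levels. At fixed bare coupling, this last condition makes $\mu$ decrease with $N$. The restriction $\epsilon\ge C_0/N$ in Theorem 2 comes from the two edges of the flat distribution, through the remainders in (8), and we have not removed it. Theorem 1 has no such restriction.

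**References**

[1] K. Jacobs, A. N. Jordan and E. K. Irish, arXiv:0707.3803.

[2] D. T. Pegg and S. M. Barnett, Europhys. Lett. **6**, 483 (1988).

[3] J. A. Vaccaro, F. Anselmi and H. M. Wiseman, Int. J. Quantum Inf. **1**, 427 (2003).

[4] C. K. Law and J. H. Eberly, Phys. Rev. Lett. **76**, 1055 (1996).

[5] F. W. Strauch, K. Jacobs and R. W. Simmonds, Phys. Rev. Lett. **105**, 050501 (2010).

[6] R. Sharma and F. W. Strauch, arXiv:1503.02157.

[7] S. Haroche, M. Brune and J. M. Raimond, J. Phys. II France **2**, 659 (1992).

[8] C.-y. Zhang and J. Jing, arXiv:2606.01341.

[9] T. Roy, arXiv:2608.23389.

[10] J. Yu, S. R. Muleady, Y.-X. Wang, N. Schine, A. V. Gorshkov and A. M. Childs, arXiv:2411.03428.

[11] S. Jain, V. Iyer, R. D. Somma, N. Bao and S. P. Jordan, arXiv:2510.04929.

[12] J. Hastrup, K. Park, J. B. Brask, R. Filip and U. L. Andersen, Phys. Rev. Lett. **128**, 110503 (2022).

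[13] D. Motlagh and N. Wiebe, arXiv:2308.01501.

[14] Z. M. Rossi, V. M. Bastidas, W. J. Munro and I. L. Chuang, arXiv:2304.14383.

[15] P.-T. Fong and H.-K. Lau, arXiv:2508.20261.

[16] R. B. Griffiths and C.-S. Niu, Phys. Rev. Lett. **76**, 3228 (1996).

[17] J. H. Shapiro and S. R. Shepard, Phys. Rev. A **43**, 3795 (1991).

[18] G. M. D'Ariano, M. G. A. Paris and M. F. Sacchi, arXiv:quant-ph/9803015.

[19] G. Beylkin and L. Monzón, Appl. Comput. Harmon. Anal. **28**, 131 (2010).

[20] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II (Wiley, 1971), Sec. XIII.7.

[21] A. Barenco *et al.*, Phys. Rev. A **52**, 3457 (1995).

[22] C. Sayrin *et al.*, Nature **477**, 73 (2011).

[23] S. Bravyi *et al.*, Quantum **3**, 181 (2019).

[24] S. L. Braunstein, Phys. Rev. A **71**, 055801 (2005).

[25] D. W. Berry and H. M. Wiseman, Phys. Rev. Lett. **85**, 5098 (2000).
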